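\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inert}{\operatorname{Inert}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Hubbard's Conjecture for Iterates]
{On Hubbard's Monodromy Conjecture\\
 for Iterates of the Complex H\'{e}non Map\\
 at Every Fixed Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

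\begin{document}

\begin{abstract}
We determine which automorphisms of the $2$-shift are monodromies of loops of complex H\'{e}non horseshoes when the Jacobian is fixed and the constant term may depend periodically on time. For every non-zero Jacobian they are exactly the inert automorphisms. Thus Hubbard's conjecture holds after passing to iterates. Any single period $n\ge7$ already yields a copy of every finitely generated group of shift automorphisms. We also characterize, up to iteration, the mixing shifts of finite type that arise as the real dynamics of such horseshoes. For the H\'{e}non map itself, we extend Arai's theorems on type-3 parameters and on monodromies of infinite order to all sufficiently small Jacobians. No computer is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Hubbard's questions about horseshoes in the family
\[
 H_{a,c}:\C^2\to\C^2,\qquad (x,y)\mapsto(x^2+c-ay,\ x),\qquad a\ne0 .
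\]
Let $\sigma$ be the shift on $\Sigma_2=\{0,1\}^{\Z}$, and let $\Aut(\sigma^n)$ be the group of homeomorphisms of $\Sigma_2$ commuting with $\sigma^n$. The map $H_{a,c}$ is a \emph{horseshoe} if the set $K$ of points with bounded orbit is uniformly hyperbolic and the dynamics on it is conjugate to $\sigma$. By a theorem of Hubbard and Oberste-Vorth (see \cite{MNTU}), this is the case on
\[
 \mathrm{HOV}:=\{(a,c): |c|>2(1+|a|)^2,\ a\ne0\}.
\]
Following $K$ around a loop of horseshoes based in $\mathrm{HOV}$ produces an element of $\Aut(\sigma)$, the \emph{monodromy} of the loop. These elements form a group $\Gamma$.

For polynomials of one variable, every automorphism of the one-sided shift is a monodromy \cite{BDK}. Hubbard conjectured the same for H\'{e}non maps \cite{BS,Arai}. The conjecture is now stated as follows \cite{Cuezva}.

\begin{conjecture}[Hubbard]\label{CONJ}
$\Aut(\sigma)$ is generated by $\Gamma$ and $\sigma$.
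\end{conjecture}

His second question is about real parameters. A real horseshoe is of \emph{type-3} if $K^{\R}:=K\cap\R^2$ is neither empty nor equal to $K$. One asks whether such maps exist, and what their real dynamics can be.

Arai \cite{Arai} found, by rigorous computation, type-3 parameters and non-trivial loops at the four Jacobians $a=1$, $0.25$, $-1$ and $-0.375$. He deduced that $\Gamma$ has an element of infinite order. Lipa \cite{Lipa} proposed a combinatorial rule for the monodromy of many further loops, and Ishii and Richards \cite{IR} proved its degenerate version at $a=0$. A recent account is given by Cuezva \cite{Cuezva}.

Several questions on shift automorphisms have been settled by passing to powers of the shift \cite{Wagoner,HKS}. We show that both of Hubbard's questions have complete answers in this sense. For $\mathbf c=(c_0,\dots,c_{n-1})\in\C^n$, put
\[
 F_{a,\mathbf c}:=H_{a,c_{n-1}}\circ\dots\circ H_{a,c_0}.
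\]
This is a deformation of the iterate $H_{a,c}^n$ with the same degree and Jacobian. We call it a horseshoe if its set $K$ is uniformly hyperbolic and $F_{a,\mathbf c}|_K$ is conjugate to $\sigma^n$. Type-3 is defined as before. Extending $c_j$ periodically, we identify a point $(x_0,x_{-1})\in K$ with a bounded solution of
\begin{equation}\label{EQ:rec}
 x_{j+1}+ax_{j-1}=x_j^2+c_j\qquad(j\in\Z).
\end{equation}

As basepoint we take $H_{a,-R^2}^n$ with $R>0$ large. There $K$ is coded by
\begin{equation}\label{EQ:code}
 s_j=1\ \text{ if }\Re x_j>0,\qquad s_j=0\ \text{ if }\Re x_j<0 .
\end{equation}
Let $\Gamma_n(a)\subset\Aut(\sigma^n)$ be the group of monodromies of loops of horseshoes $F_{a,\mathbf c}$ along which \emph{$a$ is constant}. Then $\Gamma_n(a)\subset\Gamma_{mn}(a)$, and we write $\Gamma_\infty(a):=\bigcup_n\Gamma_n(a)$.

To describe these groups we recall the dimension representation \cite{BLR}. Give the set
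\[
 W(s,k):=\{u\in\Sigma_2: u_j=s_j\text{ for all }j<k\}
\]
the mass $2^{-k}$. Each $\varphi\in\Aut(\sigma^n)$ maps such a set onto a finite disjoint union of such sets, and multiplies the mass by a constant $\ind\varphi\in2^{\Z}$. The map $\ind$ is a homomorphism, and $\ind\sigma=2$.

\begin{definition}
An automorphism $\varphi\in\Aut(\sigma^n)$ is \emph{inert} if $\ind\varphi=1$. These form a subgroup $\Inert(\sigma^n)$. An integer $r\ge1$ is a \emph{radius} of $\varphi$ if, for all $j$, both $(\varphi s)_j$ and $(\varphi^{-1}s)_j$ depend only on $s_{j-r},\dots,s_{j+r}$.
\end{definition}

Every automorphism has a radius. Our main result is the following.

\begin{theorem}\label{THM:main}
Let $a$ be any non-zero complex number.
\begin{enumerate}
\item $\Gamma_n(a)\subset\Inert(\sigma^n)$ for all $n\ge1$.
\item If $\varphi\in\Inert(\sigma^n)$ has radius $r$ and $n\ge12r$, then $\varphi\in\Gamma_n(a)$.
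\end{enumerate}
Consequently
\[
 \Gamma_\infty(a)=\bigcup_{n\ge1}\Inert(\sigma^n),\qquad
 \Aut(\sigma)=\bigl(\Gamma_\infty(a)\cap\Aut(\sigma)\bigr)\times\langle\sigma\rangle .
\]
\end{theorem}

In particular $\Gamma_\infty(a)$ does not depend on $a$. It is the stabilized inert group, which Hartman, Kra and Schmieding \cite{HKS} proved to be simple.

At a fixed Jacobian the iterates cannot be dispensed with. If $a=1$ and $n=1$, then \eqref{EQ:rec} is invariant under $j\mapsto-j$. Hence $\Gamma_1(1)$ commutes with the reversal of sequences, and it misses, for instance, the inert involution exchanging $0010$ and $0110$. Conjecture~\ref{CONJ} itself, in which $n=1$ and $a$ varies, is not settled here. Our proof of (1) allows $a$ to vary, so the conjecture is equivalent to $\Gamma=\Inert(\sigma)$.

One fixed iterate is enough to produce all the finitely generated subgroups that the conjecture predicts.

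\begin{theorem}\label{THM:fixed}
Let $a\ne0$ and $n\ge7$, and let $\varphi$ belong to the commutator subgroup of $\Aut(\sigma)$. The map which applies $\varphi$ to the subsequence $(s_{kn})_{k\in\Z}$ and fixes all other symbols belongs to $\Gamma_n(a)$. Moreover, every finitely generated subgroup of $\Aut(\sigma)$ embeds in $\Gamma_n(a)$.
\end{theorem}

We turn to real dynamics. Write $\sigma_A$ for the edge shift of a non-negative integer matrix $A$.

\begin{theorem}\label{THM:real}
For a primitive matrix $A$, the following are equivalent.
\begin{enumerate}
\item There are $m,n\ge1$ and a type-3 horseshoe $F_{a,\mathbf c}$, $\mathbf c\in\R^n$, whose restriction to $K^{\R}$ is conjugate to $\sigma_A^m$.
\item $\det(I-tA)\equiv1\pmod 2$.
\end{enumerate}
\end{theorem}

Here the Jacobian is not prescribed, and we do not claim that the horseshoe lies in the component of the basepoint. Parity conditions of this kind for surface diffeomorphisms go back to Blanchard and Franks \cite{BF} and Fried \cite{Fried}.

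Finally, for the H\'{e}non map itself, Arai's two conclusions hold on a whole punctured disc of Jacobians.

\begin{theorem}\label{THM:small}
There is $\eps_0>0$ such that $\Gamma_1(a)$ has an element of infinite order for every complex $a$ with $0<|a|<\eps_0$. If such an $a$ is real, then $H_{a,c}$ is of type-3 for some $c$. The real dynamics obtained in this way fall into infinitely many conjugacy classes.
\end{theorem}

Section~\ref{SEC:proofs} derives the theorems from two lemmas and three propositions, which are proved afterwards. Section~\ref{SEC:hyp} contains the hyperbolicity estimates, and Section~\ref{SEC:mon} the computation of monodromies. The appendix constructs the polynomials needed for Theorem~\ref{THM:real}.

\section{Proofs}\label{SEC:proofs}

All our loops are certified by one criterion. For a bounded solution $x$ of \eqref{EQ:rec}, set
\[
 \Lambda(x):=\sup_j\sum_{i\ge0}\frac1{|2x_j\cdot2x_{j+1}\cdots2x_{j+i}|}\in(0,\infty].
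\]
Sets of bounded solutions carry the product topology and the shift by $n$ places.

\begin{lemma}\label{LEM:cont}
Consider a piecewise smooth compact path of parameters $(a,\mathbf c)$, where $a=0$ is allowed. Suppose that $\Lambda(x)$ is uniformly bounded, and $|a|\Lambda(x)\le1/2$, for all bounded solutions at all points of the path. Then each bounded solution has a unique continuation in $\ell^\infty$ along the path, and continuation is a topological conjugacy. If the solution set is conjugate to $\sigma^n$ at one point of the path, then $F_{a,\mathbf c}$ is a horseshoe at every point with $a\ne0$.
\end{lemma}

Symbols are added modulo $2$. Let $n\ge3$. Given a residue $i$ and a function $f:\{0,1\}^2\to\{0,1\}$, the associated \emph{gate} adds $f(s_{j-1},s_{j+1})$ to $s_j$ for all $j\equiv i\pmod n$. Let $G_n$ be the group generated by the gates.

\begin{proposition}\label{PROP:gates}
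$G_n\subset\Gamma_n(a)$ for all $a\ne0$ and $n\ge3$.
\end{proposition}

\begin{proposition}\label{PROP:inert}
The monodromy of any loop of horseshoes $F_{a,\mathbf c}$ is inert, whether or not $a$ is constant.
\end{proposition}

For Theorem~\ref{THM:main} we use Kari's factorization into block permutations \cite{Kari}; compare Wagoner \cite{Wagoner}. We include the argument because our blocks have unequal lengths.

\begin{proof}[Proof of Theorem \ref{THM:main}]
Part (1) is Proposition~\ref{PROP:inert}.

Let $I\subset\Z$ be an interval with $|I|<n$. We claim that any permutation of $\{0,1\}^I$, applied simultaneously on all the intervals $I+kn$, lies in $G_n$. Enlarge $I$ by one site to an interval $J$. The permutation induced on $\{0,1\}^J$ is even. Among the gates involving only sites of $J$ and its translates are those which add $1$, $s_{j\pm1}$ or $s_{j-1}s_{j+1}$ to $s_j$. Three gates of the second kind exchange two neighbouring sites. So we have the NOT, controlled NOT and Toffoli operations on arbitrary sites of $J$. These generate all even permutations of $\{0,1\}^J$ \cite{SPMH}, which proves the claim.

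Let $\varphi$ be as in (2), and write $u=\varphi s$. For $k\in\Z$ put
\[
 \pi_k^+:=\bigl(s_{[k,k+2r)},\,u_{[k+r,k+3r)}\bigr),\qquad
 \pi_k^-:=\bigl(s_{[k-2r,k)},\,u_{[k-3r,k-r)}\bigr),
\]
and let $\Pi_k^\pm$ be the set of values of $\pi_k^\pm$ as $s$ varies. Each of $s_{[k,k+4r)}$ and $u_{[k-r,k+3r)}$ determines $\pi_k^+$. Each of $s_{[k-4r,k)}$ and $u_{[k-3r,k+r)}$ determines $\pi_k^-$. For $k'\ge k+6r$ we thus have maps
\begin{align}
 s_{[k,k')}&\longmapsto(\pi_k^+,\ u_{[k+3r,k'-3r)},\ \pi_{k'}^-)
   \in\Pi_k^+\times\{0,1\}^{k'-k-6r}\times\Pi_{k'}^-,\label{EQ:first}\\
 u_{[k-3r,k+3r)}&\longmapsto(\pi_k^-,\pi_k^+)\in\Pi_k^-\times\Pi_k^+ .\label{EQ:second}
\end{align}
They are injective, because $u_{[k+r,k'-r)}$ determines $s_{[k+2r,k'-2r)}$ and $s_{[k-2r,k+2r)}$ determines $u_{[k-r,k+r)}$. They are surjective, because the entries on the right depend on disjoint parts of $u$ in \eqref{EQ:first}, and on disjoint parts of $s$ in \eqref{EQ:second}.

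In the same way, $s_{(-\infty,k)}$ and $(u_{(-\infty,k-3r)},\pi_k^-)$ determine each other. By \eqref{EQ:second}, the set $\varphi(W(s,k))$ is therefore a disjoint union of $|\Pi_k^+|$ sets of the form $W(\cdot,k+3r)$. Since $\varphi$ is inert, $|\Pi_k^+|=2^{3r}$, and then also $|\Pi_k^-|=2^{3r}$. Identify each $\Pi_k^\pm$ with $\{0,1\}^{3r}$, in a way that depends only on $k$ modulo $n$.

Now cut $\Z$ at the points of $n\Z\cup(6r+n\Z)$. Apply \eqref{EQ:first} between consecutive cuts, and then the inverse of \eqref{EQ:second} around each cut. This transforms $s$ into $u$. The blocks used have length $6r$ or $n-6r$, so $\varphi\in G_n$ by the claim. Proposition~\ref{PROP:gates} gives (2).

An element of $\Inert(\sigma^m)$ satisfies the hypothesis of (2) for all large multiples $n$ of $m$. This gives the first displayed formula of the theorem. The second follows because $\sigma$ is central in $\Aut(\sigma)$ and $\ind\sigma=2$.
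\end{proof}

The next proof borrows the commutator technique of Ben-Or and Cleve \cite{BC} and Bennett's method of reversible erasure \cite{Bennett}. Salo \cite{Salo} used related techniques to construct finitely generated groups of cellular automata containing copies of all others, and the last assertion of Theorem~\ref{THM:fixed} is modelled on his result.

\begin{proof}[Proof of Theorem \ref{THM:fixed}]
We work in $G_n$. View $s$ as $n$ \emph{tracks} $(s_{kn+i})_{k\in\Z}$, $0\le i<n$, and call $k$ the \emph{cell}. In this proof $\sigma$ acts on tracks by moving them one cell. Exchanges of neighbouring sites give all permutations of the tracks. The exchange $s_{kn-1}\leftrightarrow s_{kn}$, composed with the transposition of tracks $0$ and $n-1$, shifts these two tracks in opposite directions.

\emph{Step 1: shears.}
Reserve three tracks, and let $f$ be a sliding block code from the other tracks to $\Sigma_2$. For distinct reserved tracks $p,q$, let $E_{pq}(f)$ add to $p$ the cellwise product of $f$ and $q$. If $f$ is constant or reads a single symbol, then $E_{pq}(f)$ is conjugate to a gate by the maps just described. If $v$ is the third reserved track, then
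\[
 E_{pq}(f)E_{pq}(f')=E_{pq}(f+f'),\qquad [E_{pv}(f),E_{vq}(f')]=E_{pq}(ff').
\]
Every $f$ is a polynomial in finitely many symbols, so every $E_{pq}(f)$ lies in $G_n$. Its commutator with the complementation of $q$ adds $f$ to $p$. We call this map a \emph{shear}.

Fix two \emph{data} tracks $x,y$, two \emph{control} tracks $\zeta=(z,z')$, and an auxiliary track. As $n\ge7$, all shears among these five tracks lie in $G_n$.

\emph{Step 2: sparse operations.}
Let $r\le r'$. Let $g$ permute the data words in the cells $[-r,r]$, depending on the other data in $[-r',r']$ and on finitely many control symbols. Let $U$ be a clopen set of controls such that
\begin{equation}\label{EQ:sparse}
 U\cap\sigma^{-e}U=\emptyset\qquad(0<e\le r+r').
\end{equation}
Let $g_U$ apply the translate of $g$ at each cell $k$ with $\sigma^k\zeta\in U$. We claim that $g_U\in G_n$.

By \eqref{EQ:sparse}, none of these translates reads a symbol that another can change. Hence $g\mapsto g_U$ is a homomorphism. The transpositions along the edges of a cube generate its symmetric group, so we may assume that $g$ adds to one target symbol a function of other symbols. At the selected cells, exchange the target with the auxiliary symbol in its cell, add the function to that auxiliary symbol, and exchange back. This is a product of seven shears.

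\emph{Step 3: a twisted exchange.}
Let $\varphi\in\Aut(\sigma)$ be arbitrary, of radius $r$. Let $g$ apply $\varphi$ to $x$, exchange $x_0$ and $y_0$, and apply $\varphi^{-1}$ to $x$. It is as in Step~2, with $r'=3r$. The translates of $g$ commute. Thus $g_U$ is defined for every clopen set $U$ of controls, and is multiplicative under disjoint unions. When $U$ is the whole space, $g_U$ is the map
\[
 \tau:(x,y)\mapsto(\varphi^{-1}y,\varphi x).
\]

We claim that $\tau\in G_n$. It is enough to show that each periodic orbit $Q$ of controls, of least period $p\le4r$, has arbitrarily small clopen neighbourhoods $U$ with $g_U\in G_n$. Indeed, we may take these neighbourhoods disjoint. By compactness, the complement of their union splits into finitely many clopen sets satisfying \eqref{EQ:sparse}.

Conjugation by a shear of the control tracks only moves $U$ and $Q$. We use this to arrange that $z'=0$ on $Q$. Let $(z,z')\in Q$, and let $p'$ be the least period of $z'$. A shear can add to $z$ any sequence $h$ of period $p'$. Let $q$ be a prime factor of $p$. If $p'$ divides $p/q$, then $z+h$ never has period $p/q$. Otherwise $\gcd(p',p/q)=p'/q$, and $z+h$ has period $p/q$ for at most $2^{p'/q}$ choices of $h$. Since $\sum_{q\mid p'}2^{p'/q}<2^{p'}$, some $z+h$ has least period $p$. Then $z'$ is a function of this track on $Q$, and a second shear erases it.

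Let $U_L$ be the set of controls which agree on $[-L,L]$ with a point of $Q$, and take any $L\ge9r$. The map
\[
 \beta:(x,z')\mapsto(\tilde x,\tilde z')
 =\bigl(z'+\varphi x,\ x+\varphi^{-1}(z'+\varphi x)\bigr)
\]
is a product of two shears and a transposition of tracks. Its inverse is given by
\begin{equation}\label{EQ:inv}
 x=\tilde z'+\varphi^{-1}\tilde x,\qquad z'=\tilde x+\varphi x .
\end{equation}
Let $S_k$ exchange the two data symbols in cell $k$ if $\sigma^k\zeta\in U_L$. The product $S$ of all the $S_k$ is a product of three shears, so $\beta^{-1}S\beta\in G_n$.

Put $g':=\beta^{-1}S_0\beta$, and suppose that the condition $(z,\tilde z')\in U_L$ holds. By \eqref{EQ:inv}, $z'$ vanishes on $[-L+r,L-r]$ both before and after $g'$ is applied. It cannot change outside $[-2r,2r]$, so it does not change at all. As $\varphi x=\tilde x+z'$, the map $g'$ then acts as $g$. If the condition fails, $g'$ does nothing. The condition reads data only in $[-L-2r,L+2r]$. It holds when $\zeta\in U_{L+r}$ and fails when $\zeta\notin U_{L-r}$. The translates of $g'$ commute and preserve $\zeta$. Therefore
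\[
 \beta^{-1}S\beta=g_{U_{L+r}}\prod_Vg'_V ,
\]
where $V$ runs over the cylinders on $[-L-r,L+r]$ contained in $U_{L-r}\setminus U_{L+r}$.

Each $V$ satisfies \eqref{EQ:sparse} with $r'=L+2r$. To see this, suppose that it occurs at $0$ and at $e$, with $0<e\le L+3r$. The two periodic central parts overlap in at least $L-5r\ge p$ cells, so they lie in the same maximal stretch of period $p$. But $V$ prescribes the position of an endpoint of that stretch relative to the occurrence, which forces $e=0$. So Step~2 applies to each $g'_V$, and $g_{U_{L+r}}\in G_n$. This proves that $\tau\in G_n$.

\emph{Step 4: conclusion.}
Composing $\tau$ with a transposition gives $\varphi\times\varphi^{-1}$ on any two tracks. On three tracks,
\[
 [\varphi\times\varphi^{-1}\times\id,\ \psi\times\id\times\psi^{-1}]
 =[\varphi,\psi]\times\id\times\id ,
\]
which proves the first assertion.

By the proof of Theorem~\ref{THM:main}, a finitely generated subgroup of $\Aut(\sigma)$ embeds in $G_N\times\Z$ for some large $N$. Each gate is an even permutation of blocks of length $N$, and $\sigma\times\sigma^{-1}$ is the commutator of $\sigma\times\id$ with a transposition. So $G_N\times\Z$ embeds in the commutator subgroup of the automorphism group of the full shift with $N+2$ tracks. By Kim and Roush \cite{KR}, the automorphism group of any full shift embeds in $\Aut(\sigma)$. The second assertion follows from the first.
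\end{proof}

The one-dimensional part of Theorem~\ref{THM:real} is proved in the appendix.

\begin{lemma}\label{LEM:poly}
Let $A$ be primitive and nilpotent modulo $2$. There is a composition $P$ of real quadratic polynomials with the following properties. All its critical points escape to infinity. The shift on its real bounded bi-infinite orbits is conjugate to $\sigma_A^m$ for some $m\ge1$. Some bounded bi-infinite orbit is not real.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{THM:real}]
Condition (2) says that $A$ is nilpotent modulo $2$.

Assume (1). Complex conjugation gives an involution $\iota$ of the full shift on $2^n$ symbols which commutes with the shift. Recode a point $s$ by the pairs $(s_j,(\iota s)_j)$ and pass to a higher block presentation. Then $\iota$ is induced by an automorphism of a graph, with adjacency matrix $M$, say. The set $K^{\R}$ is the edge shift of the subgraph of fixed vertices and edges, with adjacency matrix $M'$.

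Since $\det(I-tM)=1-2^nt$, the matrix $M$ is nilpotent modulo $2$. The paths between two fixed vertices which are not themselves fixed come in pairs. Hence $M'$ is nilpotent modulo $2$ as well. Conjugate shifts have the same zeta function, so $\det(I-tA^m)=\det(I-tM')\equiv1$, and (2) follows.

Assume (2), and let $P$ be given by Lemma~\ref{LEM:poly}, with $n$ factors. After real affine changes of coordinates, the factors are $x^2+c_j$. Indeed, we centre them and then solve the cyclic scaling equations $e_{j+1}=\alpha_je_j^2$, where the $\alpha_j$ are the leading coefficients. There is a non-zero real solution because $2^n-1$ is odd.

As its critical points escape, $P$ is expanding on its filled Julia set and conjugate there to the one-sided full shift \cite{BDK}. So for $a=0$ the set of bounded solutions of \eqref{EQ:rec} is conjugate to $\sigma^n$. Choose $k$ with $|(P^k)'|\ge3$ on the Julia set. By compactness, for small $a$ every bounded solution satisfies $\prod_{j=in}^{(i+k)n-1}|2x_j|\ge2$ for all $i$. Hence $\Lambda$ is uniformly bounded, and Lemma~\ref{LEM:cont} applies on a short real segment $0\le a\le a_0$. By uniqueness, continuation along this segment commutes with complex conjugation. Thus $F_{a_0,\mathbf c}$ satisfies (1).
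\end{proof}

A \emph{marker} is a word containing one $*$. A list of markers acts on $\Sigma_2$ by complementing the symbol under the $*$ in every occurrence of any of them.

\begin{proposition}\label{PROP:small}
For all small $a\ne0$ there is an integer $M=\log_4(1/|a|)+O(1)$ such that $\Gamma_1(a)$ contains the map $\mu$ with markers
\[
 0{*}01^M\quad\text{if }\Re a\ge0,\qquad\qquad
 1{*}01^M\ \text{and}\ 1{*}01^{M-1}00\quad\text{if }\Re a<0 .
\]
If $a$ is real, there is a real horseshoe $H_{a,c}$ with $K^{\R}$ conjugate to $\Fix(\mu)$.
\end{proposition}

Markers of this shape are those predicted by Lipa \cite{Lipa}. Up to exchanging the symbols, $0{*}011$ is the marker found by Arai at $a=0.25$.

\begin{proof}[Proof of Theorem \ref{THM:small}]
The monodromy of a large circle $|c|=R^2$ is the complementation $s\mapsto\bar s$ \cite{BS}. Let $\mu'$ be the conjugate of $\mu$ by it. We may assume $M\ge4$. For $e\in\{0,1\}$ put
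\[
 B(e):=1^{M-1}e1\quad\text{if }\Re a\ge0,\qquad
 B(e):=1^{M-1}0\bar e1\quad\text{if }\Re a<0 .
\]
In a sequence $\cdots B(e_0)\overline{B(e_1)}B(e_2)\overline{B(e_3)}\cdots$, runs of at least $M-1$ ones begin only at the beginnings of the blocks $B(e_{2i})$. It follows that $\mu$ adds $e_{i+1}$ to $e_i$ for all odd $i$. Likewise, $\mu'$ does so for all even $i$. Start with $e_0=1$ and all other $e_i=0$. Each application of $\mu'\mu$ moves the leftmost non-zero $e_i$ two places to the left, so $\mu'\mu$ has infinite order.

The proper subshift $\Fix(\mu)$ contains all sequences avoiding $1^{M-1}$. So the real horseshoe of Proposition~\ref{PROP:small} is of type-3. Its real entropy is less than $\log2$ and tends to $\log2$ as $a\to0$, and hence takes infinitely many values.
\end{proof}

\section{Hyperbolicity}\label{SEC:hyp}

Every bounded solution of \eqref{EQ:rec} satisfies
\begin{equation}\label{EQ:bound}
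 \|x\|_\infty^2\le(1+|a|)\|x\|_\infty+\max_j|c_j| .
\end{equation}

\begin{proof}[Proof of Lemma \ref{LEM:cont}]
The linearization of \eqref{EQ:rec} on $\ell^\infty$ is
\[
 (L_xv)_j=v_{j+1}-2x_jv_j+av_{j-1}.
\]
Without the last term, this operator has the inverse
\[
 (w_j)\mapsto\Bigl(-\sum_{i\ge0}\frac{w_{j+i}}{2x_j\cdots2x_{j+i}}\Bigr),
\]
of norm at most $\Lambda(x)$. Hence $L_x$ is invertible, with $\|L_x^{-1}\|\le2\Lambda(x)$. By \eqref{EQ:bound} and the implicit function theorem, each solution continues uniquely along the whole path, with a uniform Lipschitz constant. Uniqueness shows that continuation is bijective and commutes with the shift by $n$.

Suppose that solutions $x^{(k)}$ converge coordinatewise to $x$. By the Arzel\`a--Ascoli theorem, every subsequence of their continuations has a further subsequence converging coordinatewise to a Lipschitz curve of solutions through $x$. This curve must be the continuation of $x$. So continuation is a homeomorphism for the product topology.

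Finally, let $a\ne0$, and suppose that $F_{a,\mathbf c}|_K$ is conjugate to $\sigma^n$. Then $K$ is chain recurrent. Since $\ker L_x=0$, the derivative has no non-zero bounded orbit over $K$. These two properties imply uniform hyperbolicity \cite{CFS,SS}.
\end{proof}

The rest of this section verifies the criterion for the loop of Proposition~\ref{PROP:small}. Put $\eps:=|a|$. All estimates are uniform as $\eps\to0$, and $C$ denotes various positive constants. Set
\[
 (\eta,\theta_*):=(-1,\pi/2)\ \text{ if }\Re a\ge0,\qquad
 (\eta,\theta_*):=(1,3\pi/4)\ \text{ if }\Re a<0 ,
\]
so that $\Re(\eta a)\le0$. Choose $m$ with $\delta_*:=4^{1-m}\theta_*^2\in(\eps/16,\eps/4]$. Write
\[
 c=-2+\kappa,\qquad \kappa=\tfrac18a+\tfrac32\bigl(\eta\sqrt2\,a+w\bigr),
\]
and let $w$ range over the segment $[-10\eps,-\delta_*]$ and the circle $|w|=\delta_*$.

Let $x$ be a bounded solution. By \eqref{EQ:bound}, $|x_j|\le2+O(\eps)$, and so $x_{j+1}=x_j^2-2+O(\eps)$. The Green function $G$ of $[-2,2]$ is H\"older of exponent $1/2$ and satisfies $G(x^2-2)=2G(x)$. Hence $G(x_{j+1})\ge2G(x_j)-O(\sqrt\eps)$. Taking the supremum over $j$, we find that every $x_j$ is within $O(\sqrt\eps)$ of $[-2,2]$.

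Call a time $j$ \emph{safe} if $|\Re x_j|\ge|x_j|/2\ge\sqrt\eps/2$, and \emph{critical} if $|x_j|^2\le C_0\eps$. We fix $C_0\ge20$ so large that non-critical times are safe.

Suppose that time $0$ is critical. Then $x_{-1}=\eta'\sqrt2+O(|x_0|+\eps)$ with $\eta'=\pm1$. Also $x_1=-2+O(\eps)$, and $x_j=2+O(4^j\eps)$ for $2\le j\le m$. Let $l\le m$ be maximal such that $\Re x_j\ge1/2$ for $2\le j<l$. The last estimate shows that $4^{-l}$ is comparable to $\eps$. The point $x_l$ is within $O(\sqrt\eps)$ of $[-7/4,2]$. So we can write $x_l=2\cos\theta$, with $\theta^2$ within $O(\sqrt\eps)$ of $[0,7]$. Put
\[
 \delta:=4^{1-l}\theta^2 ,
\]
which is within $O(\eps^{3/2})$ of $[0,\infty)$.

\begin{lemma}\label{LEM:est}
If time $0$ is critical, then
\begin{equation}\label{EQ:fold}
 x_0^2=\delta-w+(\eta'-\eta)\sqrt2\,a+O\bigl(\eps|x_0|+\eps^2|\log\eps|\bigr).
\end{equation}
If $\eta'=-\eta$, then time $0$ is safe. If $\eta'=\eta$, then
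\begin{equation}\label{EQ:gap}
 \bigl||\delta|-\delta_*\bigr|\ge C\eps^{3/2}\qquad\text{and}\qquad|x_0|\ge C\eps^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_j:=2\cos(2^{j-l}\theta)$, so that $y_{j+1}=y_j^2-2$. Put $\hat x_1:=-x_1$, $\hat x_j:=x_j$ for $j\ge2$, and $e_j:=\hat x_j-y_j$. Then $e_l=0$ and
\begin{equation}\label{EQ:err}
 (\hat x_j+y_j)e_j=e_{j+1}+ax_{j-1}-\kappa\qquad(1\le j<l).
\end{equation}
The real part of $\hat x_j+y_j$ exceeds $0.9$ for $j=l-1$, and $1.9$ for $j<l-1$. So $e_j=O(\eps)$, and $\hat x_j$ and $y_j$ are both $2+O(4^{j-l})$. Multiplying \eqref{EQ:err} by $4^{-j}$ and summing, we get
\[
 e_1=\sum_{j=1}^{l-1}4^{-j}(ax_{j-1}-\kappa)+O(l\eps^2)
 =-\frac a{12}-\frac\kappa3+O(\eps|x_0|+l\eps^2).
\]
Since $x_0^2=(2-y_1)-e_1+ax_{-1}-\kappa$ and $2-y_1=\delta+O(\eps^2)$, this proves \eqref{EQ:fold}.

Let $\eta'=-\eta$. The number $-2\sqrt2\,\eta a$ has non-negative real part, and $w$ is either negative or of modulus at most $\eps/4$. So $x_0^2$ is within $\eps/3$ of a number with non-negative real part and modulus at least $2\sqrt2\,\eps$. Thus $|x_0|^2\ge2\eps$ and $|\arg x_0^2|\le2\pi/3$, and time $0$ is safe. By shift invariance, every time $j$ with $\eta\Re x_{j-1}<0$ is safe.

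Let $\eta'=\eta$. If $l<m$, then $\Re x_l<1/2$, so $|\theta|^2>1.7$ and $|\delta|>1.2\,\delta_*$. The first inequality in \eqref{EQ:gap} therefore needs proof only when $l=m$ and, for a suitable choice of sign, $\theta=\theta_*+\xi$ with $\xi$ small.

If $\eta=-1$, then $x_m=-2\sin\xi$, and time $m$ is safe because $x_{m-1}$ is near $\sqrt2$. If $\eta=1$, then $x_{m+1}=2\sin2\xi+O(\eps)$, and time $m+1$ is safe because $x_m$ is near $-\sqrt2$. In both cases $|\Re\xi|\ge|\xi|/3\ge C\sqrt\eps$, which gives the first inequality. Hence $|\delta-w|\ge C\eps^{3/2}$ on the circle, and the same is clear on the segment. The second inequality now follows from \eqref{EQ:fold}.
\end{proof}

We can now bound $\Lambda$. There is a constant $C_1$ with
\[
 |4-x_{j+1}^2|\le|x_j|^2\,|4-x_j^2|+C_1\eps .
\]
Use the weight $\omega(x):=(|4-x^2|+10C_1\eps)^{-9/10}$, and consider
\[
 \lambda_j:=|2x_j|\,\omega(x_{j+1})/\omega(x_j).
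\]
If $|x_j|\ge1$, then $\lambda_j\ge2|x_j|\,(1.1|x_j|^2)^{-9/10}\ge1.04$, since $|x_j|\le2.01$. If $|x_j|<1$, then $|4-x_j^2|\ge3$, and
\[
 \lambda_j\ge2|x_j|\,(|x_j|^2+4C_1\eps)^{-9/10}.
\]
This gives the same bound when $|x_j|^2\ge40C_1\eps$. In the remaining case it gives $\lambda_j\ge C\eps^{3/4-9/10}$ by Lemma~\ref{LEM:est}.

Thus $\lambda_j\ge1.04$ for all $j$. The ratio of any two weights is $O(\eps^{-9/10})$, so $\Lambda(x)=O(\eps^{-9/10})$ and $|a|\Lambda(x)\to0$. The parameter $w=-10\eps$ lies in $\mathrm{HOV}$. By Lemma~\ref{LEM:cont}, the segment and the circle consist of horseshoes.

\section{Monodromy}\label{SEC:mon}

The gates are found near the anti-integrable limit of Aubry and Abramovici \cite{AA}, which was applied to the H\'{e}non map in \cite{SM}.

\begin{proof}[Proof of Proposition \ref{PROP:gates}]
By cyclic symmetry we may take the residue $i=0$. Put $b:=2$ if $a=\pm1$, and $b:=1$ otherwise. The four numbers $\pm1\pm ab$ are distinct. Fix a loop in their complement, based at $w_0:=-2-b|a|$, which winds once around one of them, $\eta_++\eta_-ab$, and not around the others.

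Starting at the basepoint, move $c_{-1}$ along the real axis from $-R^2$ to $-b^2R^2$. This leaves $c_0$ and $c_1$ unchanged, because $n\ge3$. Then write $c_0=Rw$, move $w$ along the real axis from $-R$ to $w_0$, and let it run through the chosen loop. Return to the basepoint the way we came.

Throughout, \eqref{EQ:bound} gives $x_j=O(R)$ as $R\to\infty$. For $j\not\equiv0\pmod n$ we have $x_j^2=-c_j+O(R)$, so $x_j=\eta_j\sqrt{-c_j}+O(1)$ with $\eta_j=\pm1$. For $j\equiv0$ the same holds while $c_{-1}$ moves. While $w$ moves,
\[
 x_j^2=R\,(\eta_{j+1}+\eta_{j-1}ab-w)+O(1),
\]
and the bracket is bounded away from $0$ independently of $R$. Hence $\Lambda(x)=O(R^{-1/2})$. By Lemma~\ref{LEM:cont} we have a loop of horseshoes when $R$ is large.

Along a continued solution, the signs $\eta_j$ with $j\not\equiv0$ are constant. For $j\equiv0$, the ratio of $x_j$ to a continuous branch of $\sqrt{R(\eta_{j+1}+\eta_{j-1}ab-w)}$ stays close to $1$ or stays close to $-1$. So $s_j$ changes precisely when $(\eta_{j-1},\eta_{j+1})=(\eta_-,\eta_+)$. The four gates obtained in this way generate all gates with residue $0$.
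\end{proof}

For the upper bound, we recover the mass on $\Sigma_2$ by counting zeros on unstable manifolds. The resulting measure is the unstable slice of the Green current, but we need nothing from that theory.

\begin{proof}[Proof of Proposition \ref{PROP:inert}]
Let $F$ be a horseshoe, and let $\mathcal W$ be an unstable manifold with its intrinsic topology. The coordinates $x_j$ are holomorphic functions on $\mathcal W$. Each point of $\mathcal W\setminus K$ escapes in forward time. It eventually enters the forward invariant region $|x_j|>\max(|x_{j-1}|,R_0)$, where $R_0$ is so large that $|x_{j+1}-x_j^2|<|x_j|^2/2$ there; see \cite{MNTU}.

Let $E$ be a compact open subset of $K\cap\mathcal W$. Choose a smoothly bounded, relatively compact open set $D$ with $E\subset D\subset\mathcal W$ and $\overline D\cap K=E$. Let $N_j$ be the number of zeros of $x_j$ in $D$. Once $\partial D$ has entered the region above, Rouch\'e's theorem gives $N_{j+1}=2N_j$. Define
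\[
 \nu(E):=2^{-j}N_j\qquad(j\text{ large}).
\]
The zeros in $D$ accumulate only on $E$, so $\nu$ is independent of $D$ and additive. Also $\nu(FE)=2^n\nu(E)$. If $\nu(E)=0$, the minimum principle gives $|x_j|\to\infty$ on $D$, so $E$ is empty.

Now let $F_t$, $0\le t\le1$, be a loop, with continued codings $h_t:K_t\to\Sigma_2$. Put
\[
 u(t,s):=\nu\bigl(h_t^{-1}W(s,0)\bigr)>0 .
\]
We claim that $u$ is locally constant. Local unstable manifolds are holomorphic discs depending continuously on $(t,s)$. Take them so small that the disc through $h_t^{-1}(s)$ meets $K_t$ only inside $h_t^{-1}W(s,0)$. Take $k\in n\Z$ so large that $E_{t,s}:=h_t^{-1}W(s,k)$ always lies well inside this disc.

Choose $D$ for $E_{t,s}$ within the disc, and move it continuously to a domain $D'$ in the disc of a nearby $(t',s')$. By compactness and the continuity of the codings, $D'$ contains $E_{t',s'}$, and every point of $\overline{D'}\cap K_{t'}$ has the symbols $s_0,\dots,s_{k-1}$ in the places $0,\dots,k-1$. Thus $\overline{D'}\cap K_{t'}=E_{t',s'}$. For a fixed large $j$, the boundary $\partial D'$ has entered the escaping region at time $j$, and $N_j$ is unchanged. So $\nu(E_{t,s})=2^{-k}u(t,\sigma^ks)$ is locally constant, and the claim follows.

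Consequently $u$ is independent of $t$ and depends on only finitely many symbols $s_{-1},s_{-2},\dots$. By additivity, its value on a past is the mean of its values on the $2^n$ pasts obtained by appending a word of length $n$. Starting at a maximum and iterating, we see that $u$ is constant. Hence both $h_0$ and $h_1$ carry $\nu$ to the same positive multiple of the mass. So the monodromy $h_1\circ h_0^{-1}$ is inert.
\end{proof}

It remains to compute the monodromy of the circle of Section~\ref{SEC:hyp}.

\begin{proof}[Proof of Proposition \ref{PROP:small}]
The half-strip $\Re c\le-2-12\eps$, $|\Im c|\le3\eps$ lies in $\mathrm{HOV}$. It contains the basepoint and the parameter $w=-10\eps$. There \eqref{EQ:bound} gives $(1+\eps)\|x\|_\infty<-\Re c$, so $\Re x_j^2>0$. On the segment $[-10\eps,-\delta_*]$, Lemma~\ref{LEM:est} gives $\Re x_j\ne0$. Hence the continued coding at $w=-\delta_*$ is still \eqref{EQ:code}.

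Follow a solution around the circle. Call time $0$ \emph{active} if it is critical, $\eta'=\eta$ and $|\delta|<\delta_*$. In that case $l=m$, $|x_0|^2\le\eps$, and $\Re x_j>0.7$ for $2\le j<m$. Together with \eqref{EQ:gap}, this shows that being active is an open and closed condition along the circle.

If time $0$ is not active, then $\Re x_0$ never vanishes. This is clear when the time is safe. Otherwise $\eta'=\eta$ and $\Re(\delta-w)\ge C\eps^{3/2}$ by \eqref{EQ:gap}, because $|\delta|-\Re\delta=O(\eps^2)$. If $x_0^2$ were real and non-positive, \eqref{EQ:fold} would give
\[
 |x_0|^2+C\eps^{3/2}=O\bigl(\eps|x_0|+\eps^2|\log\eps|\bigr),
\]
which is impossible. So $s_0$ is unchanged.

If time $0$ is active, then $x_0^2=(\delta-w)(1+o(1))$ by Lemma~\ref{LEM:est}, and $\delta$ stays inside the circle. The argument of $x_0^2$ increases by $2\pi+o(1)$, so $s_0$ changes.

We now read the active times from the symbols at $w=-\delta_*$. An active time has $\Re x_{-1}$ of sign $\eta$ and $s_1\cdots s_{m-1}=01^{m-2}$. Given this, the formulas in the proof of Lemma~\ref{LEM:est} show that $|\theta|<\theta_*$ means
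\[
 s_m=1\quad(\eta=-1),\qquad\qquad s_m=1\ \text{ or }\ s_ms_{m+1}=00\quad(\eta=1).
\]
Conversely, these symbols imply $\Re x_m\ge-\sqrt2-o(1)$, and hence $\Re x_j\ge1/2$ for $2\le j<m$. Then \eqref{EQ:err} with $l=m$ gives $x_0^2=O(\eps)$, with a constant independent of $C_0$. So time $0$ is critical if $C_0$ was chosen large enough, and it is then active. The monodromy is therefore $\mu$, with $M=m-1$.

If $a$ is real, the loop consists of a path from the basepoint to the real parameter $w=\delta_*$, followed by the reverse of its complex conjugate. For such a loop, the real dynamics at the midpoint is conjugate to the shift on the fixed set of the monodromy \cite[Theorem~3 of the arXiv version]{Arai}. This gives the last assertion.
\end{proof}

\appendix
\section*{Folding Real Polynomials}

We prove Lemma~\ref{LEM:poly}. Realizing a matrix by a zigzag map of an interval is a familiar device; see \cite{Thurston}. Here the zigzag has to be produced by successive quadratic folds.

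\emph{The matrix.}
We first find a $k\times k$ matrix $B$ with even entries such that $\sigma_B$ is conjugate to $\sigma_A^m$ and
\begin{equation}\label{EQ:flat}
 B_{i1}\ge2T_i+2,\qquad\text{where }T_i:=\sum_{j<k}|B_{ij}-B_{i,j+1}| .
\end{equation}
By the Perron--Frobenius theorem, $(A^m)_{ij}=\lambda^m(u_iv_j+o(1))$ with $u_i,v_j>0$. These entries are even for large $m$, so $\lambda>1$. Choose positive integers $k_j$ such that the ratios between the numbers $v_j/k_j$ are all close to $1$. Split $(A^m)_{ij}$ into $k_j$ even summands $E_{i,(j,1)},\dots,E_{i,(j,k_j)}$ which differ by at most $2$.

Then $A^m=ED$, where $D_{(j,l),j}=1$ and the other entries of $D$ vanish. So $B:=DE$ defines a shift conjugate to $\sigma_A^m$. Its rows are rows of $E$. Order the pairs $(j,l)$ lexicographically. Then \eqref{EQ:flat} holds if the ratios are close enough to $1$ and $m$ is large.

\emph{The walk.}
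Consider nearest-neighbour walks on $\{0,\dots,k\}$, and give a step between $j-1$ and $j$ the label $j$. A \emph{crossing} is a monotone walk from one end to the other. An \emph{excursion} goes monotonically from an end to an interior vertex and back.

For each $i$ there is a closed walk $\mathbf w_i$ based at $0$ with exactly $B_{ij}$ steps labelled $j$. To build it, take for each $j<k$ a number $|B_{ij}-B_{i,j+1}|/2$ of excursions to $j$. They start from $0$ if $B_{ij}>B_{i,j+1}$, and from $k$ otherwise. The number of steps still needed is then the same for all labels. It is even, and it is at least $T_i+2$ by \eqref{EQ:flat}. Take that many consecutive crossings. There are at least $T_i/2$ junctions between them at each end, and we insert the excursions at distinct junctions.

To \emph{fold} a walk at one of its vertices, delete everything after that vertex and append the reverse of what remains. Start with the crossing from $0$ to $k$. Suppose that a walk $\mathbf w$ ending with a crossing has been obtained as an initial segment. Folding at the end of $\mathbf w$ extends it by the opposite crossing. Folding again, inside this new crossing, extends $\mathbf w$ instead by any desired excursion followed by a crossing. So finitely many folds produce a walk beginning with $\mathbf w_1\cdots\mathbf w_k$. Fold once more at the end of $\mathbf w_k$, and let $n$ be the total number of folds.

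\emph{The polynomial.}
Let $t_0=-1$ and $0\le t_1\le\dots\le t_{k-1}\le t_k=1$. Begin with $P_0(x)=x$, and mark the vertices of the first crossing by the points $t_0,\dots,t_k$. If the next fold is made at the vertex marked $y$, put
\[
 P_{l+1}(x):=P_l(y-x^2).
\]
A retained vertex marked $y'$ receives the mark $-\sqrt{y-y'}$, and its mirror image the mark $\sqrt{y-y'}$. By induction, for $l\ge1$:
\begin{itemize}
\item $P_l$ maps the interval of a step labelled $j$ homeomorphically onto $[t_{j-1},t_j]$;
\item $P_l\le1$ on $\R$, and all critical values of $P_l$ lie in $\{t_0,\dots,t_k\}$;
\item $P_l$ is increasing and concave to the left of the end of the first crossing.
\end{itemize}

Let $\xi_0<\xi_1<\dots<\xi_k$ be the final marks of the starting vertex and of the ends of $\mathbf w_1,\dots,\mathbf w_k$. The inequalities are strict because each $\mathbf w_i$ contains a crossing. Precompose $P_n$ with an increasing affine map so that $\xi_0=0$ and $\xi_k=1$, and call the result $P$. The map $(t_1,\dots,t_{k-1})\mapsto(\xi_1,\dots,\xi_{k-1})$ is a continuous self-map of a closed simplex. By Brouwer's theorem we may assume that $\xi_i=t_i$ for $i\ge1$.

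Now $P(0)=P(t_1)=\dots=P(t_k)=-1$. The first crossing covers $[-1,1]$ and lies within $[0,1]$, so concavity gives $P(x)\le2x-1$ for $x\le0$. Hence all $x\le0$, all marks and all critical points escape. In particular the filled Julia set is a Cantor set.

A real bounded bi-infinite orbit lies in $(0,1)$ and avoids the marks. The interval $[t_{i-1},t_i]$ contains exactly $B_{ij}$ step intervals that are mapped onto $[t_{j-1},t_j]$. The itinerary of the orbit is thus a path in the graph of $B$. Every path occurs, by the nested interval argument. It occurs only once, since the filled Julia set contains no interval. So the real bounded bi-infinite orbits form a system conjugate to $\sigma_B$.

Finally, the last fold makes $P$ symmetric about $1$, so the Julia set has real points greater than $1$. They have no real preimage. Hence some bounded bi-infinite orbit is not real. \qed

\end{document}
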